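\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\underline{Theorem}}[section]
\newtheorem{lemma}{\underline{Lemma}}[section]
\newtheorem{remark}{\underline{Remark}}[section]
\newtheorem{problem}{\underline{Problem}}[section]
\newtheorem{definition}{\underline{Definition}}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{On the Capacity Region of Gaussian Cognitive Radio Channels with Strong Interference and Arbitrary Complex Gains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the exact tradeoff between the rates of a primary link and of a cognitive radio (CR) link whose transmitter knows the primary message. When the CR interferes strongly with the primary receiver, the capacity region of this Gaussian channel has been known only in special regimes. We prove a new extremal inequality by moving an auxiliary receiver along a curve of channel gains, and draw three conclusions. First, for all strong-interference gains other than the degraded ones, and for all powers, Gaussian dirty-paper coding achieves the capacity boundary at every cognitive rate above $2\log\log(2+P_1)$ plus a constant. Here $P_1$ is the cognitive power, and the constant depends only on the gains. Second, for all gains outside a half-line, the same scheme achieves the entire capacity region when the cognitive power is large and the primary power is small. Third, for every channel we find the largest primary rate compatible with the full cognitive rate, and for almost every channel we find the exact boundary near this corner.
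\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{pectrum} sharing lets a cognitive radio (CR) use a band that belongs to a primary link. The basic question is how much rate the CR can obtain for a given performance of that link. One approach represents the primary link by a limit on the interference power at its receiver. Zhang, Cui, and Liang \cite{ZCL} found the ergodic sum capacities of fading cognitive multiple-access and broadcast channels under such limits. They also point to a different approach, in which the CR knows the primary message. The resulting model, due to Devroye, Mitran, and Tarokh \cite{DMT}, is called the cognitive interference channel. Its capacity region gives the tradeoff directly in terms of the two rates.

Let $b$ be the normalized gain from the CR to the primary receiver, and let $a$ be the other cross gain. For $b\le1$ the capacity region was found by Wu, Vishwanath, and Arapostathis \cite{WVA} and by Jovi\v{c}i\'c and Viswanath \cite{JV}. For $b>1$, called {\it strong interference}, the problem is open. The strong-interference outer bound \cite{MGKS} is tight when both receivers can decode everything at no loss \cite{MYK}. Rini, Tuninetti, and Devroye \cite{RTD} showed that it is also tight in their ``primary decodes cognitive'' regime, and they determined the region to within one bit in general. An outer bound that lets the transmitters cooperate fully is tight for $a=0$ and large $b$ \cite{RTD}, \cite{RTDZ}; see also \cite{Jiang}.

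In the remaining cases the CR faces a conflict. The dirty-paper coding (DPC) coefficient of Costa \cite{Costa83} is best for its own receiver, but a different coefficient is better for the primary receiver. The first outer bound above ignores this conflict. The second ignores the fact that the primary codeword cannot depend on the cognitive message.

In this paper we prove a converse that accounts for both effects. It follows the information and the minimum mean-square error (MMSE) of a code along a curve of auxiliary receivers. The derivative formulas that we use are from \cite{GSV}, \cite{PP}, \cite{RPD}. Integration along a path was used for vector Gaussian converses in \cite{LV} and \cite{BLPS}, and auxiliary receivers were developed in \cite{GN}. The additions here are a concavity inequality for receivers that are not ordered by degradedness, and a choice of curve on which all estimates are tight together. The main results, all for $b>1$ and complex $a$, are as follows.
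\begin{itemize}
\item If $ab\ne1$, Gaussian DPC achieves the capacity boundary for all cognitive rates $R_1\ge 2\log\log(2+P_1)+\log\kappa(a,b)$, whatever the powers $P_1$ and $P_2$ (Theorem \ref{thm:main}). The full range of $R_1$ is $[0,\log(1+P_1)]$, so the fraction left open vanishes as $P_1\to\infty$, uniformly in $P_2$.
\item If $ab\notin[1,\infty)$, Gaussian DPC achieves the entire capacity region when $P_1$ is large enough and $P_2$ is small enough (Theorem \ref{thm:whole}).
\item For all gains and powers, we find the corner point at the largest cognitive rate, and we determine exactly which points of the strong-interference outer bound are achievable (Theorem \ref{thm:corner}). The corresponding corner problem for the non-cognitive channel was settled by Polyanskiy and Wu \cite{PW} with different methods. Outside two hypersurfaces of parameters, we also find an arc of the boundary ending at this corner (Theorem \ref{thm:arc}).
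\end{itemize}
We do not obtain the entire region for all parameters.

Section \ref{sec:model} gives the model and the known bounds. Section \ref{sec:test} presents the extremal inequality and the resulting optimality conditions for DPC. Sections \ref{sec:region} and \ref{sec:corner} contain the capacity results. Section \ref{sec:examples} gives examples, and Section \ref{sec:conclusion} concludes.

\section{System Model}\label{sec:model}

The cognitive and primary receivers observe, respectively,
\begin{equation}
Y_1=X_1+aX_2+Z_1,\qquad Y_2=bX_1+X_2+Z_2,
\end{equation}
where $a\in\mathbb C$, $b>1$, and the noises are $\mathcal{CN}(0,1)$, independent over time. The messages $W_1,W_2$ are independent and uniform, and receiver $i$ decodes $W_i$ with vanishing average error probability. The CR sends $X_1^n(W_1,W_2)$ and the primary transmitter sends $X_2^n(W_2)$. Their powers, averaged over time and messages, are at most $P_1>0$ and $P_2>0$. Rates are in nats. For $1\le r\le1+P_1$ let
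\begin{equation}
C(r)=\max\{R_1+R_2:\ (R_1,R_2)\text{ is achievable},\ R_1=\log r\}.
\end{equation}
This function describes the capacity region. We write $\gamma=1-ab$, $h_1=(1,a)$, and $h_2=(b,1)$.

For a $2\times2$ input covariance matrix $K$ with $K_{22}>0$, define
\begin{equation}
c=\frac{K_{12}}{K_{22}},\qquad Q=K_{11}-|c|^2K_{22},\qquad \Sigma_i=1+h_iKh_i^\dagger .
\end{equation}
Thus $\Sigma_1=1+Q+|a+c|^2K_{22}$ and $\Sigma_2=1+b^2Q+|1+bc|^2K_{22}$. Let $K_r$ be the matrix with diagonal $(P_1,P_2)$ and $c=c_r\triangleq\sqrt{(1+P_1-r)/P_2}$. Superposition coding \cite{MYK} and the strong-interference outer bound \cite{MGKS}, \cite[Th.~II.2]{RTD} give
\begin{equation}\label{eq:known}
\log G_0(r)\le C(r)\le\log\Sigma_2(K_r).
\end{equation}
Here $G_0(r)$ is the maximum of $\min(\Sigma_1,\Sigma_2)$ over all $K$ with diagonal $(P_1,P_2)$ and $|c|\le c_r$.

Next, consider Gaussian DPC. Let $U,T$ be independent $\mathcal{CN}(0,1)$ variables, and let $(X_1,X_2)^{\mathsf T}=uU+vT$ with $u,v\in\mathbb C^2$ and $v_2\neq0$. Then $K=uu^\dagger+vv^\dagger$. For $i=1,2$ put
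\begin{equation}
q_i=h_iu,\quad p_i=h_iv,\quad \sigma_i=\frac1{1+|p_i|^2},\quad w_i=1-\sigma_i,\quad y_i=\sigma_i\bar p_iq_i,\quad z_i=\sigma_i|q_i|^2,
\end{equation}
and put $y_0=u_2/v_2$ and $z_0=|y_0|^2$. Note that $|y_i|^2=z_iw_i$ and $\Sigma_i\sigma_i=1+z_i$. Finally, let
\begin{equation}
\rho=\frac{1+z_1}{1+z_0}=\frac{\Sigma_1\sigma_1|v_2|^2}{K_{22}},\qquad F=\frac{\Sigma_1\sigma_1}{\sigma_2}=\Sigma_2\,\frac{1+z_1}{1+z_2}.
\end{equation}
By the inner bound of \cite[Sec.~IV]{RTD}, binning $U$ against $X_2$ achieves all pairs with
\[
R_1\le I(U;Y_1)-I(U;X_2),\quad R_2\le I(X_2;U,Y_2),\quad R_1+R_2\le I(U,X_2;Y_2).
\]
For $\rho\ge1$ this gives $R_1=\log\rho$ with sum-rate $\log\min(F,\Sigma_2)$. Since $b>1$, receiver 2 can simulate $Y_1^n$ after decoding $W_2$, and so it can also decode $W_1$. Any part of $R_1$ may therefore be reassigned to $R_2$. Hence $C(r)\ge\log G(r)$, where $G(r)$ is the supremum in the following problem.
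\begin{problem}\label{prob:G}
\begin{align*}
\mathop{\mathtt{Max.}}_{u,v:\ v_2\ne0}&\quad\min(F,\Sigma_2)\\
\mathtt{s.t.}&\quad\rho\ge r,\quad K_{11}\le P_1,\quad K_{22}\le P_2.
\end{align*}
\end{problem}

For fixed $K$ and $\rho$ the best $F$ has a closed form. If $\rho>1$ then $K$ is nonsingular, because $u=y_0v$ would give $z_1\le z_0$. Put $x=p_1/v_2$ and $x_0=(a+c)/(1+Q)$. The identity $v^\dagger K^{-1}v=1$ reads $|v_2|^{-2}=|x-a-c|^2/Q+1/K_{22}$. Completing the square gives
\begin{equation}\label{eq:circle}
|x-x_0|^2=\frac{Q\Sigma_1(1+Q-\rho)}{\rho K_{22}(1+Q)^2},\qquad F=\Sigma_1+\rho K_{22}\left(|bx+\gamma|^2-|x|^2\right).
\end{equation}
The best $x$ is the point of this circle farthest from $-b\gamma/(b^2-1)$. Also $\rho\le1+Q$, with equality exactly when $x=x_0$. We call this choice of $(u,v)$ the {\it Costa decomposition} of $K$. Its value of $F$ is
\begin{equation}\label{eq:F0}
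F_0=\Sigma_2+Q\left(|\gamma|^2K_{22}-\frac{(b^2-1)\Sigma_1}{1+Q}\right).
\end{equation}

For complex $\xi$, the variation $dv=\xi u$, $du=-\bar\xi v$ leaves $K$ unchanged to first order and gives
\begin{equation}\label{eq:rotation}
d\log\rho=2\re[\xi(y_0-y_1)],\qquad d\log F=2\re[\xi(y_2-y_1)].
\end{equation}
In particular, the Costa decomposition has $y_1=y_0$.

\section{Optimality Conditions for Dirty-Paper Coding}\label{sec:test}

In this section we first prove an inequality that holds for every code, and then combine it with the first-order conditions of Problem \ref{prob:G}.

\subsection{An Extremal Inequality}

Call $(W,\mathbf X,K)$ {\it admissible} if $\mathbf X$ is a random $2\times n$ matrix with rows $X_1^n,X_2^n$, the pair $(W,\mathbf X)$ is finitely supported or jointly Gaussian, $I(W;X_2^n)<\infty$, and $K\succeq\frac1n\mathbb E[\mathbf X\mathbf X^\dagger]$ with $K_{22}>0$. Each $2\times2$ matrix $A\succeq0$ defines an auxiliary receiver $\mathbf Y_A=A^{1/2}\mathbf X+\mathbf Z$ with independent unit-variance Gaussian noise. Receiver $i$ is equivalent to $A_i=h_i^\dagger h_i$. Define
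\begin{gather}
f(A)=\tfrac1nI(\mathbf X;\mathbf Y_A|W),\qquad g(A)=\tfrac1n\left[I(W;\mathbf Y_A)-I(W;X_2^n)\right],\\
D=f(A_2)-f(A_1).
\end{gather}
Let $M(A)$ be the $2\times2$ MMSE matrix of $\mathbf X$ given $(\mathbf Y_A,W)$, averaged over the $n$ columns. Let $M_0(A)$ be the same matrix given $\mathbf Y_A$ alone. Then $0\preceq M\preceq M_0$.

For a code, take $W=W_1$, and let $K$ be its input correlation matrix with the diagonal raised to $(P_1,P_2)$. Then $I(W;X_2^n)=0$ and $f(A_1)+g(A_1)\le\log\Sigma_1$. Fano's inequality gives $R_1\le g(A_1)+o(1)$ and $R_2\le f(A_2)+o(1)$. Since receiver 2 can decode both messages, every achievable pair satisfies
\begin{equation}\label{eq:fano}
R_1\le g(A_1)+o(1),\qquad R_1+R_2\le\min(\log\Sigma_1+D,\ \log\Sigma_2)+o(1).
\end{equation}
It remains to bound $g(A_1)$ and $D$ jointly. The first step compares two receivers that need not be ordered.

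\begin{lemma}\label{lem:chord}
Let $A,\tilde A\succeq0$, and suppose that $\tilde A-A$ has at most one positive eigenvalue. Then for every $\tau\ge1$,
\begin{equation}
f(\tilde A)-f(A)\le\log\tau-1+\frac{1+\tr[(\tilde A-A)M(A)]}{\tau}.
\end{equation}
\end{lemma}
\begin{IEEEproof}See Appendix \ref{app:chord}.\end{IEEEproof}

\begin{definition}\label{def:path}
Suppose that $y_1=y(t_1)$ for some $t_1\in(0,1)$, where $y(t)=(1-t)y_0+ty_2$. The pair $(u,v)$ satisfies the {\it path condition} if the equation
\begin{equation}\label{eq:ode}
z'(t)=\frac{(1-t)|y_2-y_0|^2}{w_2-|y(t)|^2/z(t)},\qquad z(t_1)=z_1,
\end{equation}
has a solution on $[0,t_1]$ with $w_2z(t)>|y(t)|^2$ throughout.
\end{definition}

\begin{lemma}\label{lem:extremal}
Fix $(u,v)$ with $v_2\ne0$ and $K^\star=uu^\dagger+vv^\dagger$ nonsingular. Suppose either that the path condition holds, or that $y_1=y_0$, in which case set $t_1=0$. Then there is a real linear functional $\Lambda$ such that every admissible triple, of any length $n$, satisfies
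\begin{equation}\label{eq:extremal}
(1-t_1)\left[g(A_1)-\log\rho\right]+t_1\left[D-\log\frac{\sigma_1}{\sigma_2}\right]\le\Lambda(K-K^\star).
\end{equation}
\end{lemma}
\begin{IEEEproof}See Appendix \ref{app:extremal}.\end{IEEEproof}

Both sides of (\ref{eq:extremal}) vanish for $\mathbf X=uU+vT$ and $W=U$, so the inequality is tight.

\subsection{From First-Order Conditions to Capacity}

Let $1<r<1+P_1$, and let $(u,v)$ be a maximizer of Problem \ref{prob:G}. The Fritz John conditions give nonnegative multipliers, not all zero, for which $(u,v)$ is a stationary point of
\begin{equation}\label{eq:lagrangian}
\mu\log\rho+\theta_1\log F+\theta_2\log\Sigma_2-\lambda_1K_{11}-\lambda_2K_{22}.
\end{equation}
Complementary slackness holds. In particular, $\theta_1>0$ implies $F=G(r)$ and hence $z_1\le z_2$, and $\theta_2>0$ implies $\Sigma_2=G(r)$. Since $K$ is nonsingular, $(\mu,\theta_1,\theta_2)\ne0$. By (\ref{eq:rotation}),
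\begin{equation}\label{eq:collinear}
(\mu+\theta_1)y_1=\mu y_0+\theta_1y_2 .
\end{equation}
The collinearity assumed in Definition \ref{def:path} therefore holds automatically.

\begin{theorem}\label{thm:test}
Suppose that $\theta_1=0$, or that $\mu,\theta_1>0$ and the path condition holds with $t_1=\theta_1/(\mu+\theta_1)$. Then $C(r)=\log G(r)$.
\end{theorem}
\begin{IEEEproof}See Appendix \ref{app:test}.\end{IEEEproof}

For a given channel and rate, Theorem \ref{thm:test} requires only the solution of one scalar differential equation. The next lemma avoids even this step. If $y_2\ne0$, define
\begin{equation}
\eta=\frac{y_0}{y_2},\qquad E_1=\frac{z_1/z_2-t_1}{1-t_1}.
\end{equation}

\begin{lemma}\label{lem:ode}
Let $y_1=y(t_1)$ with $0<t_1<1$, and let $y_2\ne0$ and $0<E_1\le1$.
\begin{itemize}
\item[(a)] The path condition holds if $256\,|\eta|\left(\frac1{E_1}+32\log\frac1{1-t_1}\right)<1$.
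\item[(b)] It holds eventually along any sequence for which $t_1$ is bounded away from $1$, $E_1\to0$, and $\eta=O(E_1)$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}See Appendix \ref{app:ode}.\end{IEEEproof}

\section{Capacity Region for General Channel Gains}\label{sec:region}

\subsection{Cognitive Rates above a Threshold}

\begin{theorem}\label{thm:main}
For every $b>1$ and $a\in\mathbb C$ with $ab\neq1$, there is a constant $\kappa(a,b)$ with the following property. For all $P_1,P_2>0$,
\begin{equation}
C(r)=\log G(r)\qquad\text{whenever}\quad\kappa(a,b)\log^2(2+P_1)\le r\le1+P_1 .
\end{equation}
\end{theorem}
\begin{IEEEproof}See Appendix \ref{app:main}.\end{IEEEproof}

\begin{remark}
The equality is exact at finite powers. By (\ref{eq:F0}), the Costa decomposition meets the outer bound (\ref{eq:known}) when $|\gamma|^2P_2\,r\ge(b^2-1)\Sigma_1(K_r)$. This is the ``primary decodes cognitive'' condition of \cite{RTD}, written for a single rate. For fixed $P_2$ and large $P_1$, it covers at most an interval of $R_1$ of bounded length. Theorem \ref{thm:main} covers an interval of length $\log P_1-2\log\log P_1-O(1)$.
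\end{remark}

\subsection{The Entire Region for a Weak Primary Transmitter}

\begin{theorem}\label{thm:whole}
Let $b>1$ and $a\in\mathbb C$ with $ab\notin[1,\infty)$. Let $P_1$ satisfy $\kappa(a,b)\log^2(2+P_1)<1+P_1$. Then there is $\bar P_2>0$ such that, for $0<P_2\le\bar P_2$, the capacity region is the closure of
\begin{equation}
\left\{(R_1,R_2):\ 0<R_1\le\log(1+P_1),\quad 0\le R_2\le\log G(e^{R_1})-R_1\right\}.
\end{equation}
\end{theorem}
\begin{IEEEproof}See Appendix \ref{app:whole}.\end{IEEEproof}

\section{Capacity Region near the Full Cognitive Rate}\label{sec:corner}

The results of this section do not require large or small powers. The following lemma shows that a code which nearly attains Costa's rate can help the primary receiver little more than the two Gaussian schemes do.

\begin{lemma}\label{lem:rigid}
Let $\mathcal K$ be a compact set of positive definite matrices. For an admissible triple with $K\in\mathcal K$, put $\delta=\log(1+Q)-g(A_1)$. Then $\delta\ge0$, and as $\delta\to0$,
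\begin{equation}
\log\Sigma_1+D\le\log\max(\Sigma_1,F_0)+O(\delta^{1/3}).
\end{equation}
If $F_0<\Sigma_1$ throughout $\mathcal K$, then $D\le O(\delta)$. The implied constants depend only on $a$, $b$, and $\mathcal K$.
\end{lemma}
\begin{IEEEproof}See Appendix \ref{app:rigid}.\end{IEEEproof}

\begin{theorem}\label{thm:corner}
For all $b>1$, $a\in\mathbb C$, and $P_1,P_2>0$, the largest $R_2$ achievable with $R_1=\log(1+P_1)$ is
\begin{equation}\label{eq:corner}
\log\min\left\{\frac{1+b^2P_1+P_2}{1+P_1},\ \ 1+\frac{|a|^2P_2}{1+P_1}+\frac{P_2\left(|1+\gamma P_1|^2-|a|^2\right)^+}{(1+P_1)^2}\right\}.
\end{equation}
Moreover, for $1<r\le1+P_1$, the upper bound in (\ref{eq:known}) is attained if and only if
\begin{equation}\label{eq:iff}
\Sigma_1(K_r)\ge\Sigma_2(K_r)\qquad\text{or}\qquad|\gamma|^2P_2\,r\ge(b^2-1)\Sigma_1(K_r).
\end{equation}
\end{theorem}
\begin{IEEEproof}
The two schemes of Section \ref{sec:model} achieve $R_1=\log r$ with sum-rate $\log\min\{\Sigma_2,\max(\Sigma_1,F_0)\}$, evaluated at $K_r$. Now take any sequence of reliable codes with $R_1=\log r$. By (\ref{eq:fano}) and $g(A_1)\le\log(1+Q)$, every limit point of their matrices $K$ has $|c|\le c_r$. If $r=1+P_1$, or if the sum-rate is $\log\Sigma_2(K_r)$, this forces $K\to K_r$ and $\delta\to0$. Lemma \ref{lem:rigid} and (\ref{eq:fano}) then show that the sum-rate is at most the value just given. Formulas (\ref{eq:corner}) and (\ref{eq:iff}) follow from (\ref{eq:circle}) and (\ref{eq:F0}).
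\end{IEEEproof}

Thus the sufficient conditions of \cite{MYK} and \cite{RTD}, taken together at each rate, are also necessary.

\begin{theorem}\label{thm:arc}
Fix $b>1$, $a\in\mathbb C$, and $P_1,P_2>0$. The following hold for all $r$ close enough to $1+P_1$.
\begin{itemize}
\item Case I: If $|1+\gamma P_1|>|a|$, then $C(r)=\log G(r)$.
\item Case II: If $|1+\gamma P_1|<|a|$ and $(|a|^2-1)P_2\ne(b^2-1)P_1$, then $C(r)=\log G_0(r)$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}See Appendix \ref{app:arc}.\end{IEEEproof}

\section{Numerical Examples}\label{sec:examples}

Let $b=2$ and $P_1=P_2=1$, and let the CR use its full rate $\log2$. The outer bound (\ref{eq:known}) gives $R_2\le\log3$ for every $a$. Theorem \ref{thm:corner} gives the following exact values.
\[
\begin{array}{c|cccc}
a&1&\sqrt{-1}/2&-1/4&-1\\\hline
\max R_2&\log(3/2)&\log(37/16)&\log(165/64)&\log3
\end{array}
\]
Only the last channel attains the outer bound. For $a=1$ the bound is loose by one bit, and the primary link cannot keep its stand-alone rate $\log2$. This channel falls under Case II of Theorem \ref{thm:arc}, and its boundary near the corner is $R_1+R_2=\log\big(3+2\sqrt{2-e^{R_1}}\big)$. The other three fall under Case I.

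\section{Concluding Remarks}\label{sec:conclusion}

We have shown that Gaussian DPC is exactly optimal on parts of the capacity boundary for almost all strong-interference gains. For large cognitive power, these parts include all cognitive rates above a threshold of order $\log\log P_1$. If in addition the primary power is small, they include the entire boundary. The converse links two different bounds, each tight at a different receiver, through a curve of intermediate receivers.

Several questions remain. We have not computed $\kappa(a,b)$ or $\bar P_2$, although Theorem \ref{thm:test} can be checked directly for any given channel. The path condition is proved only to be sufficient, and we make no claim that Gaussian signaling is optimal where it fails. Finally, our channel is static. Under ergodic fading, as in \cite{ZCL}, one may code jointly over the fading states, and the results here do not settle that case.

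\appendices

\section{Proof of Lemma \ref{lem:chord}}\label{app:chord}

We use the following result \cite{PP}, \cite{RPD}. Suppose that a real random vector is observed in Gaussian noise with signal-to-noise ratio matrix $S+tS_1\succ0$, and let $\Phi$ be its posterior covariance matrix. Then the mutual information satisfies
\begin{equation}\label{eq:derivatives}
I'(t)=\tfrac12\mathbb E\tr(S_1\Phi),\qquad I''(t)=-\tfrac12\mathbb E\tr[(S_1\Phi)^2].
\end{equation}
In our notation, the first formula says that along a continuously differentiable curve $A(t)$,
\begin{equation}\label{eq:gradient}
f'=\tr(A'M),\qquad g'=\tr[A'(M_0-M)].
\end{equation}
For admissible inputs, $f,g,M,M_0$ are continuous on the closed cone $A\succeq0$. Hence (\ref{eq:gradient}) and the lemma extend to singular matrices by adding $\epsilon I$ and letting $\epsilon\to0$.

Put $\phi(t)=f(A+t(\tilde A-A))$ and view $\mathbf X$ as a vector in $\mathbb R^{4n}$. The matrix $S_1$ corresponding to $\tilde A-A$ has at most $2n$ positive eigenvalues, and so does $\Phi^{1/2}S_1\Phi^{1/2}$. The Cauchy--Schwarz inequality applied to these eigenvalues gives
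\[
\tr[(S_1\Phi)^2]\ge\frac{\left[(\tr S_1\Phi)^+\right]^2}{2n}.
\]
This step adapts Villani's proof \cite{Villani} of the concavity of entropy power \cite{Costa85} to an indefinite direction. Applying (\ref{eq:derivatives}) conditionally on $W$ and using Jensen's inequality, we get $\phi''\le-[(\phi')^+]^2$.

Let $s=\phi'(0)$. If $s\ge0$, then $\phi'(t)\le s/(1+st)$, so
\[
\phi(1)-\phi(0)\le\log(1+s)\le\log\tau-1+(1+s)/\tau .
\]
If $s<0$, concavity gives $\phi(1)-\phi(0)\le s\le s/\tau$. The claim then follows from $\log\tau-1+1/\tau\ge0$.

\section{Proof of Lemma \ref{lem:extremal}}\label{app:extremal}

Write a point of $\mathbb C^2$ as $uU+vT$, so that $U,T$ now denote linear coordinates. In these coordinates $K^\star=I$. We identify Hermitian matrices with quadratic forms. For $y\in\mathbb C$, $z\ge0$, and $\sigma>0$, let
\begin{equation}\label{eq:form}
A=z|U|^2+\frac{|\Xi|^2}{\sigma}-|T|^2,\qquad\Xi=T+yU.
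\end{equation}
The parameters $(y_i,z_i,\sigma_i)$ give $A_i$. If $\sigma=1-|y|^2/z$, then $A=|zU+\bar yT|^2/(z\sigma)\succeq0$.

In this appendix, $\lesssim$ means $\le$ after adding a linear functional of $K-K^\star$ that does not depend on the triple or on $n$. These functionals depend continuously on the parameters, so such inequalities may be integrated.

{\it Two estimates.} Let $A\succeq0$ and $N=(I+A)^{-1}$. The linear estimator $NA^{1/2}\mathbf Y_A$ shows that
\begin{equation}\label{eq:lmmse}
M\preceq M_0\preceq N+N(K-I)N .
\end{equation}
In the coordinates $(U,\Xi)$, the covariance matrix $N$ is $\mathrm{diag}(1/(1+z),\sigma)$.

Next, $ng(A)\le I(W;\mathbf Y_A|X_2^n)\le I(\mathbf X;\mathbf Y_A|X_2^n)$. Therefore $g(A)\le\log(1+\alpha Q)$, where $\alpha$ is the value of the form $A$ at $(X_1,X_2)=(1,0)$. This bound is concave in $K$. Suppose that $y=y_0$, so that $X_2=v_2\Xi$. On the line $\Xi=0$, the forms $I$ and $I+A$ equal $(1+z_0)|U|^2$ and $(1+z)|U|^2$. Hence $1+\alpha Q(K^\star)=(1+z)/(1+z_0)$, and linearizing at $K^\star$ gives
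\begin{equation}\label{eq:anchor}
g(A)\lesssim\log\frac{1+z}{1+z_0}\qquad\text{if }y=y_0 .
\end{equation}
This proves the lemma when $t_1=0$.

{\it The curve.} Now let $t_1>0$. Define $A(t)$ by (\ref{eq:form}) with parameters $y(t)$, $z(t)$, and $\sigma(t)=1-|y(t)|^2/z(t)$. The path condition gives $\sigma(t)>\sigma_2$. Also $A(t)\succeq0$ and $A(t_1)=A_1$. Put
\[
\Delta=y_2-y_0,\qquad\vartheta=\frac{\sigma-\sigma_2}{1-t},\qquad\Pi=\vartheta\left|\frac\Xi\sigma+\frac{\Delta U}{\vartheta}\right|^2 .
\]
Equation (\ref{eq:ode}) reads $z'=|\Delta|^2/\vartheta$. Direct calculation gives
\begin{equation}\label{eq:velocity}
A'=\Pi-(\vartheta+\sigma')\frac{|\Xi|^2}{\sigma^2},\qquad
\vartheta+\sigma'=\frac{|\vartheta-\bar y\Delta/z|^2}{\vartheta}\ge0,\qquad
\tr(\Pi N)=\frac{z'}{1+z}+\frac\vartheta\sigma .
\end{equation}

Since $A_2-A\preceq A_2$ and $A_2$ has rank one, $A_2-A$ has at most one positive eigenvalue. In the coordinates $(U,\Xi)$, its $|\Xi|^2$ coefficient is $1/\sigma_2-1/\sigma>0$, and its cross term is $2(1-t)\re(\bar\Xi\Delta U)/\sigma_2$. Completing the square must therefore leave a nonpositive multiple of $|U|^2$. That is,
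\begin{equation}\label{eq:square}
\frac{\sigma_2}{\sigma}(A_2-A)\preceq(1-t)\Pi .
\end{equation}

{\it Integration.} Define
\[
\psi(t)=\frac{f(A_2)-f(A(t))-\log(\sigma(t)/\sigma_2)}{1-t}.
\]
Lemma \ref{lem:chord} with $\tau=\sigma/\sigma_2$, together with (\ref{eq:square}), gives
\begin{equation}\label{eq:psi}
\psi\le\tr(\Pi M)-\vartheta/\sigma .
\end{equation}
Let $m_\Xi$ be the MMSE of $\Xi$ given $(\mathbf Y_A,W)$. By (\ref{eq:lmmse}), $m_\Xi\lesssim\sigma$. Using (\ref{eq:gradient}), (\ref{eq:velocity}), and (\ref{eq:psi}),
\[
[(1-t)\psi]'=-\tr(\Pi M)+(\vartheta+\sigma')\frac{m_\Xi}{\sigma^2}-\frac{\sigma'}\sigma\lesssim-\tr(\Pi M)+\frac\vartheta\sigma\le-\psi .
\]
Thus $\psi'\lesssim0$, and $\psi(t_1)\lesssim\psi(t)$ for $t\le t_1$. Since $A'\preceq\Pi$ and $M_0-M\succeq0$,
\[
g'\le\tr[\Pi(M_0-M)]\lesssim\frac{z'}{1+z}+\frac\vartheta\sigma-\tr(\Pi M)\lesssim\frac{z'}{1+z}-\psi(t_1).
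\]
Integrate over $[0,t_1]$ and apply (\ref{eq:anchor}) at $t=0$. This gives $g(A_1)\lesssim\log\rho-t_1\psi(t_1)$. Multiplying by $1-t_1$ yields (\ref{eq:extremal}).

\section{Proof of Theorem \ref{thm:test}}\label{app:test}

Let $\Psi(u,v)=\mu\log\rho+\theta_1\log F+\theta_2\log\Sigma_2$. If $\mu+\theta_1>0$, Lemma \ref{lem:extremal} applies by (\ref{eq:collinear}), and we multiply (\ref{eq:extremal}) by $\mu+\theta_1$. Otherwise this step is omitted. Next, bound the concave functions $\log\Sigma_i(K)$ by their tangents at $K^\star$. We obtain a linear functional $\Lambda_1$ such that all admissible triples satisfy
\begin{equation}\label{eq:total}
\mu g(A_1)+\theta_1(\log\Sigma_1+D)+\theta_2\log\Sigma_2\le\Psi(u,v)+\Lambda_1(K-K^\star).
\end{equation}

To identify $\Lambda_1$, apply (\ref{eq:total}) with $n=1$ to the Gaussian scheme with parameters $(\tilde u,\tilde v)$, taking $W=U$. The left side is then $\Psi(\tilde u,\tilde v)$. Hence $(u,v)$ is a local maximizer of $\Psi-\Lambda_1(K)$, and $d\Psi=\Lambda_1(dK)$ there. By (\ref{eq:lagrangian}), also $d\Psi=\lambda_1dK_{11}+\lambda_2dK_{22}$. Since $u,v$ are linearly independent, $dK$ ranges over all Hermitian matrices. Thus $\Lambda_1(K)=\lambda_1K_{11}+\lambda_2K_{22}$.

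By complementary slackness, $\Lambda_1(K-K^\star)=0$ whenever $K$ has diagonal $(P_1,P_2)$. Now (\ref{eq:fano}) and (\ref{eq:total}) show that every achievable pair satisfies
\[
\mu R_1+(\theta_1+\theta_2)(R_1+R_2)\le\mu\log r+(\theta_1+\theta_2)\log G(r).
\]
We have $\theta_1+\theta_2>0$, because $R_1=\log(1+P_1)>\log r$ is achievable. Setting $R_1=\log r$ gives $C(r)\le\log G(r)$.

\section{Proof of Lemma \ref{lem:ode}}\label{app:ode}

Substitute $z(t)=z_2[t+(1-t)E(t)]$. Since $|y_2|^2=z_2w_2$,
\[
w_2z-|y|^2=z_2w_2(1-t)\left(E-|\eta|^2+t|1-\eta|^2\right),
\]
and (\ref{eq:ode}) becomes
\begin{equation}
(1-t)E'=\frac{|E-\eta|^2}{E-|\eta|^2+t|1-\eta|^2},\qquad E(t_1)=E_1 .
\end{equation}
We solve backward from $t_1$. Then $E\le E_1$, and it suffices to keep the denominator away from zero.

(a) The hypothesis gives $|\eta|<E_1/256$. As long as $E>|\eta|$, the numerator is at most $4E^2$ and the denominator is at least $E/2+t/4$. Hence $E'/E^2\le32/(1-t)$ for $t\ge1/2$, and $E'/E\le8/(1-t)$ for $t\le1/2$. Integration gives
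\[
\frac1{E(t)}\le2^8\left(\frac1{E_1}+32\log\frac1{1-t_1}\right).
\]
So $E$ stays above a constant larger than $|\eta|$, and the solution reaches $t=0$.

(b) As long as $E\ge E_1/2$, we have $E'=O(E_1^2/(E_1+t))$. The total decrease of $E$ is thus $O(E_1^2\log(1+1/E_1))=o(E_1)$. Eventually $E>E_1/2$ on all of $[0,t_1]$.

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

The first two subsections concern Problem \ref{prob:G} for any $1<r<1+P_1$, and are used again later.

\subsection{Existence of a Maximizer}

Let $B(r)=b^2(1+P_1)-(b^2-1)r$, which exceeds $1+P_1$. Consider feasible points with $v_2\to0$. Since $z_0\le z_1$ is bounded, $u_2\to0$ as well. In the limit, $F=b^2\Sigma_1-(b^2-1)\Sigma_1\sigma_1\le B(r)$. Hence a maximizer exists whenever $G(r)>B(r)$. We claim that
\begin{equation}\label{eq:GB}
G(r)>B(r)\qquad\text{if }\gamma+ab/r\neq0 .
\end{equation}
Take $u_2=0$, a small $v_2$, $v_1=p-av_2$, and $|u_1|^2=(r-1)(1+p^2)$, where $p>0$ is fixed by $K_{11}=P_1$. Then $\rho=r$ and $p=p_0+\re(av_2)/r+O(|v_2|^2)$, where $r(1+p_0^2)=1+P_1$. Therefore
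\[
F=r(1+|bp+\gamma v_2|^2)=B(r)+2rbp_0\re[(\gamma+ab/r)v_2]+O(|v_2|^2).
\]
Also $\Sigma_2\to1+b^2P_1>B(r)$. A suitable phase of $v_2$ proves (\ref{eq:GB}).

\subsection{Identities at a Maximizer}

Put
\[
\epsilon=\frac{u_2}{q_1},\qquad x=\frac{p_1}{v_2},\qquad s=\frac1{1+z_1}\le\frac1\rho,\qquad\omega^2=\frac{K_{22}}{\Sigma_1}.
\]
Then $u_1=(1-a\epsilon)q_1$, $q_2=(b+\gamma\epsilon)q_1$, and $p_2=(bx+\gamma)v_2$. The definition of $\rho$ gives $z_0\le z_1/\rho$, and so
\begin{equation}\label{eq:basic}
\sigma_1|v_2|^2=\rho\omega^2,\quad w_1=\rho\omega^2|x|^2,\quad|\epsilon|\le\omega,\quad|\epsilon x|^2\le\frac1\rho,\quad\frac{z_1}{z_2}=\frac{\sigma_1}{\sigma_2|b+\gamma\epsilon|^2}.
\end{equation}
In both applications $\epsilon\to0$, so $1-a\epsilon$ and $b+\gamma\epsilon$ are nonzero.

For the rest of this subsection, suppose that $\theta_1>0$ and $z_1<z_2$. Then $\theta_2=0$. Normalize $\theta_1=1$, and put $m=1+\mu$ and $k=m\sigma_1/\sigma_2$. Differentiating (\ref{eq:lagrangian}) with respect to $\bar u_1,\bar u_2,\bar v_1,\bar v_2$ gives
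\begin{align}
\lambda_1(1-a\epsilon)&=m\sigma_1s,\label{eq:k1}\\
(\lambda_2+\mu/K_{22})\epsilon&=m\bar a/\Sigma_1,\label{eq:k2}\\
\lambda_1(x-a)&=\sigma_2\left[b(bx+\gamma)-k(1-s)x\right],\label{eq:k3}\\
\lambda_2-\mu z_0/K_{22}&=\sigma_2H,\qquad H\triangleq bx+\gamma-k\bar a(1-s)x .\label{eq:k4}
\end{align}
Let $\zeta=sa(1-\epsilon x)/(1-a\epsilon)$. Eliminating $\lambda_1$ from (\ref{eq:k1}) and (\ref{eq:k3}) yields
\begin{gather}
(k-b^2)x=b\gamma+k\zeta,\qquad(k-b^2)(bx+\gamma)=k(\gamma+b\zeta),\label{eq:x}\\
(k-b^2)H=k\left[\gamma+b\zeta-\bar a(1-s)(b\gamma+k\zeta)\right].\label{eq:H}
\end{gather}
Since $\lambda_2\ge0$, (\ref{eq:k2}) gives the first inequality below. It implies $\mu z_0/K_{22}\le|a|m|\epsilon|/|v_2|^2$, and then (\ref{eq:k4}) gives the second:
\begin{equation}\label{eq:signs}
\mu|\epsilon|\le|a|m\omega^2,\qquad H\ge-\frac{|a|k|\epsilon|}{\rho\omega^2}.
\end{equation}

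Consider now a sequence of such maximizers for which
\begin{equation}\label{eq:hyp}
\epsilon\to0,\qquad\epsilon x\to0,\qquad\liminf|\gamma+b\zeta|>0,\qquad k>b^2 .
\end{equation}
By (\ref{eq:x}), $y_2\ne0$ and $\epsilon/(k-b^2)\to0$. Thus
\[
\frac{mz_1}{z_2}-1=\frac{k}{|b+\gamma\epsilon|^2}-1=\frac{k-b^2}{b^2}(1+o(1))>0 .
\]
Since $z_1<z_2$, this shows that $\mu>0$. As $t_1=1/m$, the left side equals $\mu E_1$, and $0<E_1<1$. Moreover, by (\ref{eq:signs}), (\ref{eq:basic}), and (\ref{eq:x}),
\[
\mu|\eta|=\frac{\mu|\epsilon|}{\sigma_2|v_2|^2|bx+\gamma||b+\gamma\epsilon|}\le\frac{|a|(k-b^2)}{\rho\,|\gamma+b\zeta||b+\gamma\epsilon|}.
\]
Therefore (\ref{eq:hyp}) eventually implies
\begin{equation}\label{eq:conclusion}
\mu>0,\qquad0<E_1<1,\qquad\mu E_1=O(k-b^2),\qquad\eta=O(E_1/r).
\end{equation}

\subsection{Verification of the Path Condition}

Suppose that no $\kappa$ works. Then there is a sequence of counterexamples $(P_1,P_2,r)$ with $r/\log^2(2+P_1)\to\infty$. In particular, $r\to\infty$ and $P_1\to\infty$. We pass to subsequences freely, and implied constants depend only on $a$ and $b$.

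Since $\gamma\ne0$, eventually $|1+\gamma P_1|>|a|$. Theorem \ref{thm:corner}, whose proof does not use the present theorem, then settles $r=1+P_1$. So let $r<1+P_1$. If $|\gamma|^2P_2r\ge(b^2-1)\Sigma_1(K_r)$, then (\ref{eq:F0}) and (\ref{eq:known}) give $C(r)=\log G(r)$. The reverse inequality must therefore hold, and it implies $P_2=O(P_1/r)$.

By (\ref{eq:GB}) there is a maximizer, and it has $\Sigma_2>1+P_1$. Since $h_2=bh_1+(0,\gamma)$ and $P_2=o(P_1)$, the ratio $\Sigma_1/P_1$ is bounded above and away from zero. Hence $\omega^2=O(1/r)$. By (\ref{eq:basic}), $\epsilon\to0$, $\epsilon x\to0$, and $\zeta=O(1/r)$. By Theorem \ref{thm:test}, a counterexample has $\theta_1>0$, so $z_1\le z_2$. We show that
\begin{equation}\label{eq:goal}
\mu>0,\qquad0<E_1\le1,\qquad\eta=O(E_1/\sqrt r),\qquad\limsup|p_1/p_2|<1 .
\end{equation}

{\it Case 1: $z_1=z_2$.} By (\ref{eq:basic}), $\sigma_1/\sigma_2\to b^2$. So $\limsup|p_1/p_2|\le1/b$, and $w_2$ is bounded away from zero. Also $|y_1|<|y_2|$, so (\ref{eq:collinear}) gives $\mu>0$. Finally, $E_1=1$ and $|\eta|^2=z_0/(z_2w_2)\le1/(rw_2)$. This proves (\ref{eq:goal}).

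{\it Case 2: $z_1<z_2$.} By (\ref{eq:x}), $k\ne b^2$. Suppose first that $k<b^2$. Then (\ref{eq:x}) shows that $|x|$ is bounded away from zero and that $|p_2/p_1|=(k/b)(1+o(1))$. By (\ref{eq:H}) and (\ref{eq:x}),
\[
H=-\frac{k|\gamma|^2}{b^2-k}(1+o(1))=-\frac{k|\gamma||x|}{b}(1+o(1)).
\]
Comparison with (\ref{eq:signs}) gives $\rho\omega^2|x|=O(|\epsilon|)$. It follows that $w_1=O(|\epsilon x|)\to0$, and hence $\sigma_1,\sigma_2\to1$. It also follows that $\omega^2=O(|\epsilon|/r)$, so $\mu/m\to0$ by (\ref{eq:signs}). Thus $k\to1$, and eventually $|p_2|<|p_1|$. Consequently $G(r)=F<\Sigma_1$.

On the other hand, $\Sigma_1\ge r(1+|p_1|^2)(1+z_0)$ gives
\[
\Sigma_1-r\ge r|p_1|^2,\qquad\Sigma_1-r\ge\frac{\Sigma_1z_0}{1+z_0}=\frac{|\epsilon q_1|^2}{\omega^2}.
\]
Using $P_1\ge|u_1|^2\ge(1-2|a\epsilon|)|q_1|^2$ and $\omega^2=O(|\epsilon|/r)$, we obtain
\[
\Sigma_1-1-P_1\le|p_1|^2+2|a\epsilon||q_1|^2=O\!\left(\frac{\Sigma_1-r}{r}\right).
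\]
Hence $B(r)-\Sigma_1=(b^2-1)(\Sigma_1-r)-b^2(\Sigma_1-1-P_1)$ is eventually nonnegative. Then $G(r)<B(r)$, which contradicts (\ref{eq:GB}).

Therefore $k>b^2$, so (\ref{eq:hyp}) and (\ref{eq:conclusion}) hold. By (\ref{eq:x}), $|p_1/p_2|\le(|\gamma|/b+|\zeta|)/|\gamma+b\zeta|\to1/b$. This proves (\ref{eq:goal}) in Case 2.

It remains to bound $t_1$. In both cases,
\[
1-t_1=\frac{|1-y_1/y_2|}{|1-\eta|},\qquad1-\left|\frac{y_1}{y_2}\right|^2\ge1-\frac{w_1}{w_2}=\sigma_1\left(1-\left|\frac{p_1}{p_2}\right|^2\right).
\]
Since $\sigma_1\ge1/\Sigma_1$, we get $\log\frac1{1-t_1}=O(\log P_1)$. The expression in Lemma \ref{lem:ode}(a) is thus $O(r^{-1/2}\log P_1)$, which tends to zero. The path condition eventually holds, and Theorem \ref{thm:test} gives $C(r)=\log G(r)$. This contradicts the choice of the sequence.

\section{Proof of Theorem \ref{thm:whole}}\label{app:whole}

Fix $P_1$, and let $r_0=\kappa\log^2(2+P_1)<1+P_1$. The capacity region is closed and convex. By Theorem \ref{thm:main}, it therefore suffices to rule out a sequence with $P_2\to0$, $1<r\le r_0$, and $C(r)\ne\log G(r)$. We use the notation of Appendix \ref{app:main}, and implied constants may now depend on $P_1$. Since $ab\notin[1,\infty)$,
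\begin{equation}\label{eq:ray}
\min_{0\le s\le1}|\gamma+abs|>0 .
\end{equation}

By (\ref{eq:GB}) there is a maximizer, and $F>B(r_0)>1+P_1$. As $\Sigma_1\le1+P_1+o(1)$, the bounded quantity $|p_2|$ stays away from zero. Also $v_2\to0$, so $p_2-bp_1\to0$ and $|x|\to\infty$. Furthermore $|\epsilon|\le\omega\to0$. Thus
\[
\frac{z_1}{z_2}=\frac{1+b^2|p_1|^2}{b^2(1+|p_1|^2)}+o(1),
\]
which stays in a compact subset of $(0,1)$. As before $\theta_1>0$, so (\ref{eq:k1})--(\ref{eq:signs}) apply.

Since $\zeta$ is bounded, (\ref{eq:x}) gives $k\to b^2$. Then $m=(z_2/z_1)(1+o(1))$ is bounded and stays away from $1$. By (\ref{eq:signs}), $\epsilon=O(\omega^2)$ and $H$ is bounded below. Since $|x|\le1/\omega$, we have $\epsilon x\to0$ and $\zeta=sa+o(1)$. Now (\ref{eq:H}) gives
\[
(k-b^2)H=b^2|\gamma+abs|^2+o(1).
\]
By (\ref{eq:ray}), $|H|\to\infty$. Hence $H>0$ and $k>b^2$ eventually. So (\ref{eq:hyp}) holds, and (\ref{eq:conclusion}) gives $E_1\to0$ and $\eta=O(E_1)$. Also $t_1=1/m$ stays away from $1$. Lemma \ref{lem:ode}(b) and Theorem \ref{thm:test} give the required contradiction.

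\section{Proof of Lemma \ref{lem:rigid}}\label{app:rigid}

Use the coordinates of Appendix \ref{app:extremal} for the Costa decomposition of $K$ itself. Then $K=K^\star$, and every $\lesssim$ there becomes $\le$. We have $y_1=y_0$, $z_1-z_0\ge Q$, and $F_0/\Sigma_1=\sigma_1/\sigma_2$. Inequality (\ref{eq:anchor}) gives $\delta\ge0$. All constants below are uniform on $\mathcal K$.

For $0<\ell\le Q/2$ and $z\in[z_1-\ell,z_1]$, define $A(z)$ by (\ref{eq:form}) with $y=y_0$ and $\sigma=1-z_0/z$. Then $A(z_1)=A_1$ and $A'=|U|^2-\sigma'|\Xi|^2/\sigma^2\preceq|U|^2$. Let $m_U\le1$ and $m_\Xi\le\sigma$ be the MMSEs of $U$ and $\Xi$ given $(\mathbf Y_{A(z)},W)$. By (\ref{eq:gradient}) and (\ref{eq:lmmse}), $g'\le1/(1+z)-m_U$. Integrating, and applying (\ref{eq:anchor}) at $z_1-\ell$, we find
\begin{equation}\label{eq:mU}
\int_{z_1-\ell}^{z_1}m_U\,dz\le\delta .
\end{equation}
In particular, $m_U\le\delta/\ell$ at some point $z_*$ of the interval.

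Put $D(z)=f(A_2)-f(A(z))$. Then
\begin{equation}\label{eq:Dz}
D'(z)\le\frac{\sigma'}{\sigma^2}m_\Xi,\qquad\tr[(A_2-A)M]=\left(\frac1{\sigma_2}-\frac1\sigma\right)m_\Xi+O\!\left(m_U+\sqrt{m_Um_\Xi}\right).
\end{equation}
Apply Lemma \ref{lem:chord} at $z_*$ with $\tau=\max(1,\sigma_1/\sigma_2)$. Since $\sigma=\sigma_1+O(\ell)$, we get $D(z_1)\le\log\tau+O(\ell+\sqrt{\delta/\ell})$. The first claim follows with $\ell=\delta^{1/3}$, or with $\ell\to0$ if $\delta=0$.

Now suppose that $\sigma_1<\sigma_2$ on $\mathcal K$, and fix $\ell=Q/2$. Since $\sigma\le\sigma_1$, Lemma \ref{lem:chord} with $\tau=1$ and (\ref{eq:Dz}) give $D(z)\le c_1m_U-c_2m_\Xi$ for positive constants $c_1,c_2$. Hence $D'(z)\le c_3(c_1m_U-D(z))$ for a positive constant $c_3$. Integrating from $z_*$ with the factor $e^{c_3z}$, and using (\ref{eq:mU}), gives $D(z_1)\le c_1\delta/\ell+c_1c_3\delta$.

\section{Proof of Theorem \ref{thm:arc}}\label{app:arc}

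The endpoint $r=1+P_1$ is covered by Theorem \ref{thm:corner}, so let $r\uparrow1+P_1$.

{\it Case I.} By (\ref{eq:circle}), $G(r)\ge G(1+P_1)>1+P_1$, whereas $B(r)\to1+P_1$. The existence argument of Appendix \ref{app:main} shows that maximizers exist and that their limit points have $v_2\ne0$. Each limit point has $\rho=1+P_1$, so it is a Costa decomposition with $c=0$ and $Q=P_1$. It therefore satisfies $y_1=y_0$ and
\[
|p_2|^2-|p_1|^2=|v_2|^2\,\frac{|1+\gamma P_1|^2-|a|^2}{(1+P_1)^2}>0 .
\]
Thus $y_1-y_0\to0$, while $w_2-w_1$ and $z_1$ stay above a positive constant. If $\theta_1=0$, Theorem \ref{thm:test} applies. Otherwise $z_1\le z_2$, so $|y_2|-|y_1|$ also stays above a positive constant. By (\ref{eq:collinear}), $\mu>0$ and $t_1\to0$. The right side of (\ref{eq:ode}) is smooth and uniformly bounded on a neighborhood of fixed size of its terminal point. Hence the path condition eventually holds, and Theorem \ref{thm:test} applies again.

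{\it Case II.} At $c=0$ we have $F_0<\Sigma_1$ and $\Sigma_1\ne\Sigma_2$. If $\Sigma_1>\Sigma_2$ there, the two sides of (\ref{eq:known}) agree for small $c_r$. So suppose that $\Sigma_1<\Sigma_2$.

Take codes approaching $C(r)$, and let $K$ be a limit point of their matrices. Then $|c|\le c_r$, and in the limit
\[
\delta\le\log\frac{1+Q}r\le2P_2c_r(c_r-|c|).
\]
Lemma \ref{lem:rigid} and (\ref{eq:fano}) give $C(r)\le\log\Sigma_1(K)+O(c_r(c_r-|c|))$. Since $a\ne0$, we may replace $c$ by $c_ra/|a|$. This raises $\Sigma_1$ by at least $2P_2|a|(c_r-|c|)$, which absorbs the error term when $c_r$ is small. The new matrix still has $\Sigma_1<\Sigma_2$. Hence $C(r)\le\log G_0(r)$.

\end{document}
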